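\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\K}{\mathbb K}
\newcommand{\OO}{\mathcal O}\newcommand{\Hol}{\mathcal H}\newcommand{\LL}{\mathfrak L}
\newcommand{\ep}{\epsilon}\newcommand{\ord}{\operatorname{ord}}\newcommand{\ad}{\operatorname{ad}}
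\newcommand{\s}[1]{\mathsf{#1}}

\begin{document}
\title{Undecidability of the infinitesimal center problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider polynomial deformations $dH+\ep\eta+\ep^2\eta^{(2)}+\cdots=0$ in $\C^2$ and the Melnikov functions $M_j$ of their return map along a cycle $\gamma$. Given $\eta$ with $M_1\equiv0$, we ask whether polynomial forms $\eta^{(k)}$, of arbitrary degrees, can be chosen so that all $M_j$ vanish.

We prove that no algorithm answers this question, already for one explicit Hamiltonian, one simple closed curve $\gamma$ and one explicit line of forms $\eta$. The number of Melnikov functions that can be made to vanish has no computable bound, even when it is finite. It can also be infinite although no choice makes all of them vanish.

Finally, we show that the Noetherianity index of Marde\v si\'c, Novikov, Ortiz-Bobadilla and Pontigo-Herrera is not computable, and we disprove their conjecture that it equals the universal Noetherianity index.
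\end{abstract}
\maketitle

\section{Introduction}
Let $H\in\C[x,y]$ and let $\gamma(t)\subset H^{-1}(t)$ be a continuous family of loops in regular fibers. A deformation
\begin{equation}\label{eq:def}
dH+\ep\eta+\ep^2\eta^{(2)}+\ep^3\eta^{(3)}+\cdots=0
\end{equation}
by polynomial one-forms has a return map along $\gamma$,
\begin{equation}\label{eq:ret}
P^\gamma_\ep(t)=t+\ep M_1^\gamma(t)+\ep^2M_2^\gamma(t)+\cdots .
\end{equation}
The \emph{Melnikov function} $M_j^\gamma$ depends only on the terms of \eqref{eq:def} of order at most $j$, so both series may be formal in $\ep$. The \emph{infinitesimal center problem} asks when $P_\ep^\gamma$ is the identity. A first condition is $M_1^\gamma=-\int_\gamma\eta\equiv0$, and a form $\eta$ satisfying it is a \emph{tangential center}. One would like to know which tangential centers are the first order term of a true one.

For generic $H$ and a vanishing cycle $\gamma$, all of them are. By a theorem of Ilyashenko \cite{I}, they have the form $\eta=g\,dH+dR$, and one takes $(1+\ep g)\,d(H+\ep R)$. In general there are further obstructions. These can be computed order by order, and they are iterated integrals \cite{F,G}. Their complexity was related in \cite{MNOP1,MNOP2} to the monodromy orbit of $\gamma$. More recently, Marde\v si\'c, Novikov, Ortiz-Bobadilla and Pontigo-Herrera \cite{MNOP3} deduced from the Ritt--Raudenbush theorem a finiteness property that is uniform in the degree of the deformation: finitely many conditions on the first Melnikov functions lower the orbit length of all the others. This suggests that, for fixed $H$ and $\gamma$, the center problem might reduce to a finite computation, uniformly in the degree.

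\medskip
In this article we show that it does not. For a fixed Hamiltonian and a suitable simple cycle, the tangential centers in a given line that extend to true centers can be indexed by any recursively enumerable set (Theorem~\ref{thm:A}). The order at which the obstruction appears can be comparable to the running time of a Turing machine, and a tangential center can extend to every finite order without extending to infinite order (Theorem~\ref{thm:B}). The same method shows that the Noetherianity index of \cite{MNOP3} is not computable, and it answers the general question in \cite[Problem~9.1(i)]{MNOP3} in the negative (Theorem~\ref{thm:C}).

The translation of Diophantine equations into differential equations is classical. In particular, we borrow from Denef and Lipshitz \cite{DL1,DL2} the idea of recognizing integers by the convergence of a formal solution. The Wronskian identity of Section~\ref{sec:lie} comes from the theory of identities of vector fields on the line \cite{R,KOU}. What we add is that the preservation of a \emph{single simple cycle} can express an arbitrary system of this kind, together with a mechanism that converts an integer solution into the order of a Melnikov function.

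The scope of the results should be kept in mind. Our cycles are complex, and we do not obtain real ovals or vanishing cycles. It is also essential that the degrees of the $\eta^{(k)}$ are not bounded in advance. We prove nothing about the Poincar\'e center problem in a fixed degree.

\section{Main results}
Throughout, $\N=\{0,1,2,\dots\}$.

\begin{definition}
An \emph{extension} of a polynomial form $\eta$ is a deformation \eqref{eq:def}, with arbitrary polynomial forms $\eta^{(k)}$. Its \emph{order} is the index of its first nonzero Melnikov function along $\gamma$, or $\infty$ if there is none. We say that $\eta$ is \emph{extendable} if it has an extension of infinite order. We denote by $\mu(H,\gamma,\eta)\le\infty$ the supremum of the orders of all its extensions.
\end{definition}

Thus $\mu(H,\gamma,\eta)$ is a variant of the weak center order of \cite[Problem~9.2]{MNOP3}, in which we fix the first order term instead of the degree. An extension of finite order can be truncated without changing its order, so it is represented by a genuine family of polynomial foliations.

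We put $x_j=j+1$ and $c_j=x_j^3-x_j$, and we fix the Hamiltonian
\begin{equation}\label{eq:H}
H=x^3-x+Q(x)y^2,\qquad Q(x)=\prod_{j=1}^{56}(x-x_j).
\end{equation}
Since $x-x_j$ divides $H-c_j$, the forms
\begin{equation}\label{eq:omega}
\omega_i=\frac1{c_{2i}-c_{2i-1}}\left(\frac{H-c_{2i-1}}{x-x_{2i-1}}-\frac{H-c_{2i}}{x-x_{2i}}\right)dx,\qquad 1\le i\le 28,
\end{equation}
are polynomial, with rational coefficients. For $N\in\N$, let
\[
\eta_N=\omega_1+H\omega_2+H^3\omega_3+N\omega_4 .
\]

\begin{customthm}{A}\label{thm:A}
For every recursively enumerable set $S\subset\N$, there is a simple closed curve $\gamma\subset H^{-1}(0)$ such that every $\eta_N$ is a tangential center and
\[
\eta_N\ \text{is extendable}\iff N\in S .
\]
In particular, for a suitable fixed $\gamma$, no algorithm decides from $N$ whether $\eta_N$ is extendable.
\end{customthm}

\begin{customthm}{B}\label{thm:B}
Let $S\subset\N^2$ be recursively enumerable, and put $T(N)=\sup\{n:(N,n)\in S\}\le\infty$, with $\sup\emptyset=0$. There are a simple closed curve $\gamma\subset H^{-1}(0)$ and a constant $C$ such that every $\eta_N$ is a tangential center, no $\eta_N$ is extendable, and
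\[
4T(N)\le\mu(H,\gamma,\eta_N)\le 4T(N)+C .
\]
\end{customthm}

To state the last theorem, we recall two invariants from \cite{MNOP3}, defined for any Hamiltonian $H$ and loop $\gamma$. Let $\pi=L_1\supset L_2\supset\cdots$ be the lower central series of the fundamental group of the regular fiber. Let $\OO\subset\pi$ be the normal subgroup generated by the monodromy orbit of $\gamma$.

The \emph{Noetherianity index} $\nu_{H,\gamma}(1)$ is the least $n$ with the following property: for every polynomial deformation $dH+\ep\eta=0$, if $M_j$ vanishes on $\OO\cap L_j$ for all $j\le n$, then it does so for all $j$. For $\sigma\in L_j$, the function $M_j^\sigma$ is a universal differential polynomial $m_j(\sigma)$ in the periods of $\eta$. The \emph{universal Noetherianity index} $n_{H,\gamma}(1)$ is the least $n$ such that all $m_j(\sigma)$, $\sigma\in\OO\cap L_j$, belong to the radical differential ideal generated by those with $j\le n$. One has $\nu_{H,\gamma}(1)\le n_{H,\gamma}(1)$, and equality is conjectured in \cite[\S8.3]{MNOP3}.

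\begin{customthm}{C}\label{thm:C}
Let $\tilde H=xQ(x)^2y^2$. From a nonconstant $P\in\Z[n_1,\dots,n_9]$ one can compute a loop $\gamma\subset\tilde H^{-1}(1)$ and an integer $\ell$ such that $n_{\tilde H,\gamma}(1)=\ell$ and
\[
\nu_{\tilde H,\gamma}(1)=\ell\iff P\ \text{has a zero in }\N^9 .
\]
Hence the two indices can differ, and $\nu_{\tilde H,\gamma}(1)$ is not a computable function of $\gamma$.
\end{customthm}

\begin{remark}
The upper bounds on orders in the proofs of Theorems \ref{thm:A} and \ref{thm:B} do not use that the $\eta^{(k)}$ are polynomial. Both theorems therefore also hold for extensions by entire forms. We have not tried to lower the degree of $H$.
\end{remark}

\section{Idea of the proofs}
The input from logic is Matiyasevich's nine unknowns theorem.

\begin{theorem}[see \cite{J}]\label{thm:M}
For every recursively enumerable $S\subset\N^k$, there is a polynomial $P$ with integer coefficients such that $a\in S$ if and only if $P(a,n_1,\dots,n_9)=0$ for some $n_1,\dots,n_9\in\N$.
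\end{theorem}

The fibers of \eqref{eq:H} are double covers of a fixed punctured line $U$. Every word $w\in\pi_1(U)$ is the projection of a simple closed curve $\gamma$ whose monodromy orbit generates the kernel of the projection. Preserving $\gamma$ then amounts to solving the equation $w=1$ in a group of formal diffeomorphisms, with unknowns whose first order terms are prescribed by $\eta$.

The leading term of a product of commutators is a Lie polynomial in vector fields, and Lie polynomials can express every algebraic differential equation. We choose one that has a holomorphic solution exactly when $P$ has a zero in natural numbers. One more unknown absorbs all the higher order terms. This proves Theorem~\ref{thm:A}.

For Theorem~\ref{thm:B}, we force one unknown to be the flow of a field $t^{n+2}\partial_t$, where $n$ is a coordinate of the zero of $P$. A last equation asks that composing with this flow does not change the multiplier of a fixed point at distance $\ep$ from the origin. That is possible up to order about $n$, and no further.

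\subsection{Structure of the article}
Section~\ref{sec:hol} reduces the extension problem to word equations. Section~\ref{sec:lie} writes Diophantine equations as Lie polynomials. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section~\ref{sec:AB}, and Theorem~\ref{thm:C} in Section~\ref{sec:C}. Section~\ref{sec:ex} contains examples and Section~\ref{sec:pro} open problems.

\section{Holonomy and word equations}\label{sec:hol}

\subsection{Formal holonomy}
Let $\Hol=\C\{t\}$ and $\partial=\partial_t$. For $\mathcal R=\C[t]$, $\Hol$ or $\C[[t]]$, let $G(\mathcal R)$ be the group of automorphisms of $\mathcal R[[\ep]]$ of the form
\[
g=\exp\Big(\sum_{k\ge1}\ep^kX_k(g)\,\partial\Big),\qquad X_k(g)\in\mathcal R .
\]
These are the substitutions $t\mapsto g(t)\in t+\ep\mathcal R[[\ep]]$. The \emph{order} $\ord g$ is the least $k$ with $X_k(g)\neq0$, and $\ord 1=\infty$.

Sending a loop $\sigma$ to the substitution $t\mapsto P_\ep^\sigma(t)$ is a homomorphism $\pi\to G(\Hol)$, the \emph{holonomy}. From now on we replace $\ep$ by $-\ep/(2\pi i)$ in \eqref{eq:def}. This changes no order, and the coefficient $X_1$ of the holonomy along $\sigma$ becomes $\frac1{2\pi i}\int_\sigma\eta$.

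We write $(g,h)=ghg^{-1}h^{-1}$ in groups, and $[f_1,f_2]=f_1f_2'-f_1'f_2$ for functions. Let $\s E$ be an integer combination of Lie monomials in some letters. We denote by $W_{\s E}$ the group word obtained by replacing brackets with commutators, integer multiples with powers, and the sum with a product in any order. The Baker--Campbell--Hausdorff formula gives the following, by induction on the monomials.

\begin{lemma}\label{lem:word}
Give each letter $\s f$ a weight $k(\s f)\ge1$, and suppose that all monomials of $\s E$ have weight $D$. Let $\rho$ assign to each letter an element of $G(\mathcal R)$ of order at least $k(\s f)$. Then $\ord\rho(W_{\s E})\ge D$, and $X_D(\rho(W_{\s E}))$ is the value of $\s E$ on the functions $X_{k(\s f)}(\rho(\s f))$.
\end{lemma}

\subsection{Simple cycles with prescribed projection}
Let $H$ be given by \eqref{eq:H}, and let $U=\C\setminus\{x_1,\dots,x_{56}\}$. For $t\notin\Sigma=\{\pm2/(3\sqrt3),c_1,\dots,c_{56}\}$, the coordinate $x$ makes $H^{-1}(t)$ a double cover of $U$. It is branched at the three roots of $x^3-x=t$, and it is connected over a small circle around each $x_j$. These covers form a locally trivial family over $\C\setminus\Sigma$.

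Put $Y=H^{-1}(0)$, with a base point over $x=\sqrt{-1}$. Let $\pi=\pi_1(Y)$, let $F=\pi_1(U)$, and let $\varphi:\pi\to F$ be the induced map. We denote by $\delta_j$ and $s_{-1},s_0,s_1$ the straight lassos from $\sqrt{-1}$ around $x_j$ and $-1,0,1$.

\begin{proposition}\label{prop:top}
The map $\varphi$ is onto. For every $w\in F$, there is a simple closed curve $\gamma\subset Y$ such that $\varphi(\gamma)$ is conjugate to $w$ and $\OO\supset\ker\varphi$.
\end{proposition}

\begin{proof}
The group $\pi$ is the subgroup of words of even length in the orbifold group
\[
\Pi=\langle\delta_1,\dots,\delta_{56},s_{-1},s_0,s_1\mid s_{-1}^2=s_0^2=s_1^2=1\rangle,
\]
and $\varphi$ deletes the letters $s_i$. It is onto, since $\varphi(\delta_js_{-1})=\delta_j$.

The preimages $\alpha$ and $\beta$ of the segments $[-1,0]$ and $[0,1]$ are simple closed curves that cross once. They represent $s_{-1}s_0$ and $s_0s_1$, up to conjugacy and inversion. They vanish at the Morse points $(\mp1/\sqrt3,0)$, which lie on different levels. Hence the Dehn twists along $\alpha$ and $\beta$ belong to the monodromy group.

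\emph{Construction of $\gamma$.} Cut $Y$ along $\beta$. The result is connected, and $\alpha$ becomes an arc joining the two boundary circles. Cap these circles with discs to obtain a surface $\hat Y$. Since $\varphi(\beta)=1$, we get a homomorphism $\pi_1(\hat Y)\to F$. It is onto, because the loops $\delta_js_{-1}$ avoid $\beta$.

Slide one of the discs along a loop $\lambda\subset\hat Y$ avoiding the other disc, and return it to its place. This gives a diffeomorphism of the cut surface which is the identity on the boundary, hence a homeomorphism of $Y$. The image $\gamma$ of $\alpha$ is simple and crosses $\beta$ once. After contracting $\beta$, it is homotopic to $\alpha$ with $\lambda^{\pm1}$ inserted. As $\varphi(\alpha)=1$, a suitable $\lambda$ makes $\varphi(\gamma)$ conjugate to $w$.

\emph{The orbit of $\gamma$.} The twist along $\beta$ sends $\gamma$ to its product with a conjugate of $\beta^{\pm1}$, so $\beta\in\OO$. Applying the twist along $\alpha$ to $\beta$ gives $\alpha\in\OO$ in the same way.

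Now move the root $1$ of $x^3-x=t$ along a lasso around $x_j$ which runs just above the ray $[1,\infty)$. Then $t$ describes a lasso around $c_j$ in $\C\setminus\Sigma$. The other two roots stay in $\{\operatorname{Re}x<1/2\}$ and describe a trivial braid. The resulting mapping class of the punctured line is the push of the point $1$ around $x_j$. It fixes $s_0$ and conjugates $s_1$ by an element $h_j$ of the form $(s_1\delta_j)^{\pm1}$ or $(\delta_js_1)^{\pm1}$. Thus $\OO$ contains the elements
\[
s_{-1}s_0,\qquad s_0s_1,\qquad s_0\,h_js_1h_j^{-1}\quad(1\le j\le56).
\]
Each of them is a product of two involutions of odd length, so it is inverted by conjugation with an element of odd length. Hence their normal closure $K$ in $\pi$ is normal in $\Pi$. In $\Pi/K$ the three $s_i$ coincide and commute with all $\delta_j$, so $\Pi/K=F\times\Z/2$. The even part of this group maps isomorphically onto $F$. Therefore $\ker\varphi=K\subset\OO$.
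\end{proof}

\subsection{Reduction to a word equation}
The elements $g_i=\delta_{2i-1}\delta_{2i}$, $1\le i\le28$, freely generate a subgroup $F_0\subset F$. We call them \emph{letters}, and we write $\s a,\s b,\s c,\s d$ for the first four. These have weight $1$, and the other $24$ letters have weight $2$.

\begin{definition}
A homomorphism $\rho:F_0\to G(\mathcal R)$ is \emph{$N$-admissible} if the coefficients $X_1$ of $\rho(\s a),\rho(\s b),\rho(\s c),\rho(\s d)$ are $1,\,t,\,t^3,\,N$, and the images of the other letters have order at least $2$.
\end{definition}

\begin{proposition}\label{prop:red}
Let $w\in F_0$, and let $\gamma$ be given by Proposition~\ref{prop:top}.
\begin{enumerate}
\item[(i)] If $\eta_N$ has an extension of order $k\le\infty$, then there is an $N$-admissible $\rho:F_0\to G(\Hol)$ with $\ord\rho(w)\ge k$.
\item[(ii)] If $\rho:F_0\to G(\C[t])$ is $N$-admissible, then $\eta_N$ has an extension of order $\ord\rho(w)$.
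\end{enumerate}
If $w\in(F_0,F_0)$, then every $\eta_N$ is a tangential center.
\end{proposition}

\begin{proof}
On each fiber, $\omega_i$ is the pull-back of a form on $U$. By \eqref{eq:omega}, that form has total residue $1$ inside $g_i$, and $0$ inside the other letters. This gives the last assertion.

(i) Choose lifts $\tilde g_i\in\pi$ of the letters, and let $\rho(g_i)$ be the holonomy of the extension along $\tilde g_i$. By the computation of residues, $\rho$ is $N$-admissible. The loops whose holonomy has order at least $k$ form a normal subgroup of $\pi$. It is invariant under monodromy, by analytic continuation in $t$, so it contains $\OO$. The loop $w(\tilde g_1,\dots,\tilde g_{28})$ differs from a conjugate of $\gamma$ by an element of $\ker\varphi$, so it lies in $\OO$.

(ii) Consider the extensions $dH+\sum_i\lambda_i(H,\ep)\,\omega_i=0$, with $\lambda_i\in\ep\C[t][[\ep]]$. Such a deformation is the pull-back, under $(x,y)\mapsto(x,H)$, of a differential equation for $t(x)$ over $U$. The coefficients of this equation are polynomial in $t$ at each order in $\ep$. Solving order by order, we see that the holonomy on the transversal $\{x=\sqrt{-1}\}$ is $\rho'\circ\varphi$, for a homomorphism $\rho':F\to G(\C[t])$.

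Add $\ep^kf(t)$ to $\lambda_i$. This changes $X_k(\rho'(g_i))$ by a fixed nonzero multiple of $f$. It changes neither $X_k(\rho'(g_l))$ for $l\ne i$, nor any coefficient of lower order. By induction on $k\ge2$, we can therefore achieve $\rho'|_{F_0}=\rho$.
\end{proof}

\section{Diophantine equations and Lie polynomials}\label{sec:lie}

\subsection{Differential equations as Lie polynomials}
Let $\LL$ be a free Lie algebra over $\Q$ on letters of weight $1$ or $2$, including letters $\s a,\s b,\s c$ of weight $1$. Put $\s e=[\s a,\s b]$. An \emph{evaluation} is a Lie algebra homomorphism $X$ from $\LL$ to the meromorphic germs at some point of the $t$-line, with the bracket $[f_1,f_2]$ above.

We call $X$ \emph{nondegenerate} if $X(\s e)\ne0$ and the Wronskian of $X(\s a),X(\s b),X(\s c)$ is not constant. In that case $u=X(\s b)/X(\s a)$ is not constant, and we use it as the independent variable. To a letter $\s f$ we attach the function
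\[
V_{\s f}=X(\s f)/X(\s a)\quad\text{or}\quad V_{\s f}=X(\s f)/X(\s e),
\]
according as $\s f$ has weight $1$ or $2$.

\begin{proposition}\label{prop:lie}
Let $E$ be a polynomial with integer coefficients in $u$, in $V_{\s f_1},\dots,V_{\s f_r}$, and in their derivatives with respect to $u$. One can compute an integer combination $\s E$ of Lie monomials in $\s a,\s b,\s c,\s f_1,\dots,\s f_r$, all of the same weight $D\ge2$, such that for every nondegenerate evaluation
\[
X(\s E)=0\iff E=0 .
\]
\end{proposition}

\begin{proof}
The enveloping algebra of $\LL$ acts on germs through $\ad X$. Call a homogeneous element $A$ of this algebra, with integer coefficients, a \emph{multiplier} if for every $X$ it acts as multiplication by a germ $A(X)$. Products of multipliers are multipliers, and so are sums of multipliers of equal weight. If $\s f$ is a Lie monomial, then $\s fA-A\s f$ is a multiplier, with value $X(\s f)\,A(X)'$.

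Let $\Phi$ be the alternating sum of the six products of $\s a,\s b,\s c$. Its action on a germ $f$ is alternating and trilinear in $X(\s a),X(\s b),X(\s c)$, is linear in $f$, and involves three derivatives in total. The three alternating arguments must carry different numbers of derivatives, hence $0,1,2$. So $\Phi$ acts as a constant multiple of their Wronskian. On $1,t,t^2$, whose Wronskian is $2$, it acts as
\[
\ad(1)\ad(t^2)-2\ad(t)^2+\ad(t^2)\ad(1)=-4 .
\]
Thus $\Phi$ is a multiplier, with value $-2$ times the Wronskian. For a Lie monomial $\s f$, we put
\begin{equation}\label{eq:hat}
\hat{\s f}=\s f\Phi-\Phi\s f,\qquad\text{so that}\quad\hat{\s f}(X)=X(\s f)\,\Phi(X)'.
\end{equation}

Consider the fractions $A/B$, where $B=\hat{\s a}^k\hat{\s e}^l$ and $A$ is a multiplier of the same weight as $B$. They define functions of a nondegenerate evaluation, and these functions form a ring. By \eqref{eq:hat}, the ring contains $u$ and all $V_{\s f}$. It is stable under $d/du$. Indeed, $u'=X(\s e)/X(\s a)^2$, so
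\[
\frac d{du}\frac AB=\frac{\hat{\s a}\,\big((\s aA-A\s a)B-A(\s aB-B\s a)\big)}{\hat{\s e}\,B^2},
\]
and the numerator and denominator have equal weights.

Hence $E=A/B$ for some such fraction, and we may assume $k\ge1$. Let $\s E=A\cdot\s a$ be the result of the adjoint action of $A$ on $\s a$. Then $X(\s E)=A(X)X(\s a)$.
\end{proof}

\subsection{Diophantine equations as differential equations}
Let $\K$ be the field of convergent Puiseux series in $u$ at $u=0$. A dot denotes $d/du$.

\begin{lemma}\label{lem:euler}
For $n\in\C$, the equation $v=1+u(nv-u\dot v)$ has a solution in $\K$ if and only if $n\in\N$. The solution is then unique, and it is a polynomial with leading term $n!\,u^n$.
\end{lemma}

\begin{proof}
The operator $v\mapsto u(nv-u\dot v)$ raises the valuation by at least one. So the only formal Puiseux solution is $\sum_{k\ge0}n(n-1)\cdots(n-k+1)u^k$. This series diverges unless it terminates.
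\end{proof}

The next lemma replaces a sum of squares over the complex numbers.

\begin{lemma}\label{lem:airy}
Let $f,g\in\K$. If $uf^2-g^2-u^3(\dot fg-f\dot g)=0$, then $f=g=0$.
\end{lemma}

\begin{proof}
If $g=0$, then $f=0$. Otherwise $\psi=f/g$ satisfies $d\psi/d\xi+\psi^2=\xi$, where $\xi=1/u$. So $\psi$ is the logarithmic derivative of a solution of the Airy equation. Such a solution is entire, hence $\psi$ is single-valued and is a Laurent series in $1/\xi$. The left side of the equation then has either no pole or a pole of even order at $\xi=\infty$, a contradiction.
\end{proof}

Consider a finite system of differential polynomial equations over $\Z[u]$, whose unknowns are attached to letters. Repeated use of Lemma~\ref{lem:airy} merges it into one equation $E=0$. Every solution of the system satisfies $E=0$, and the converse holds in $\K$. We call the element $\s E$ given by Proposition~\ref{prop:lie} the \emph{Lie polynomial of the system}.

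For a polynomial $P$ with integer coefficients in unknowns $n_i$, and possibly in a parameter $N$, we will use the system
\begin{equation}\label{eq:sys}
\dot n_i=0,\qquad v_i=1+u(n_iv_i-u\dot v_i)\quad\text{for all }i,\qquad P=0 .
\end{equation}
By Lemma~\ref{lem:euler}, for a given $N\in\N$ its solutions in $\K$ correspond to the zeros of $P$ in natural numbers, and they are polynomials in $u$.

\section{Proofs of Theorems A and B}\label{sec:AB}

An $N$-admissible $\rho:F_0\to G(\Hol)$ defines an evaluation $X$, which sends a letter $\s f$ of weight $k$ to $X_k(\rho(\s f))$. We have $X(\s e)=1$, and the Wronskian of $1,t,t^3$ is $6t$. So $X$ is nondegenerate, $u=t$ and $V_{\s d}=N$. For letters of weight $2$ we have $V_{\s f}=X(\s f)\in\Hol\subset\K$.

Take a system with parameter $N=V_{\s d}$, whose unknowns are attached to letters of weight $2$. Let $\s E$ be its Lie polynomial, of weight $D$. With a letter $\s q$ of weight $2$ that does not occur in $\s E$, put
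\begin{equation}\label{eq:R0}
R_0=W_{\s E}\cdot\underbrace{(\s a,(\s a,\dots(\s a}_{D-1},\s q)\dots)).
\end{equation}

\begin{lemma}\label{lem:R0}
Let $\rho$ be $N$-admissible. If the functions $X(\s f)$ do not solve the system, then $\ord\rho(R_0)=D$. If they do, and $\rho$ has values in $G(\C[t])$, then one can achieve $\rho(R_0)=1$ by changing only $\rho(\s q)$, keeping $\rho$ admissible with values in $G(\C[t])$.
\end{lemma}

\begin{proof}
The image of the second factor of \eqref{eq:R0} has order at least $D+1$. By Lemma~\ref{lem:word}, the image of the first has order at least $D$, with coefficient $X(\s E)$. This proves the first claim.

For the second, it suffices to show that $q\mapsto(\rho(\s a),q)$ maps the elements of $G(\C[t])$ of order at least $k$ onto those of order at least $k+1$. Multiplying $q$ by $\exp(\ep^lf\partial)$ adds $f'$ to the coefficient $X_{l+1}$ of the commutator, and it leaves the lower coefficients unchanged. Every polynomial is the derivative of a polynomial, so we can solve order by order.
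\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Choose $P(N,n_1,\dots,n_9)$ for $S$ by Theorem~\ref{thm:M}. Form the word $w=R_0$ for the system \eqref{eq:sys}, which uses $19$ letters of weight $2$, and take $\gamma$ from Proposition~\ref{prop:top}. Since $w$ is a product of commutators, every $\eta_N$ is a tangential center.

If $N\notin S$, the system has no solution in $\K$. By Lemma~\ref{lem:R0} and Proposition~\ref{prop:red}(i), every extension of $\eta_N$ has order at most $D$.

If $N\in S$, the system has a polynomial solution. Send each letter $\s f$ of weight $k$ to $\exp(\ep^kX(\s f)\partial)$. Here $X(\s f)$ is $1,t,t^3,N$ on the first four letters, is given by the solution on the letters of the unknowns, and is zero otherwise. By Lemma~\ref{lem:R0} and Proposition~\ref{prop:red}(ii), $\eta_N$ is extendable.
\end{proof}

\subsection{From an integer to an order}
Let $\s p,\s z$ be letters of weight $2$, and put
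\[
R_1=(\s p,\;\s b\s p\s b^{-1}),\qquad R_2=(\s a\s b\s a^{-1},\s z)\,(\s b,\s p)^{-1}.
\]

\begin{lemma}\label{lem:clock}
Let $n\in\N$.
\begin{enumerate}
\item[(i)] If $\rho$ is $N$-admissible and $X(\s p)=n!\,t^{n+2}$, then $\min(\ord\rho(R_1),\ord\rho(R_2))\le n+6$.
\item[(ii)] Let $\rho(\s a)=\exp(\ep\partial)$, $\rho(\s b)=\exp(\ep t\partial)$ and $\rho(\s p)=\exp(\ep^2n!\,t^{n+2}\partial)$. Then $\rho(R_1)=1$, and some $\rho(\s z)\in G(\C[t])$ of order at least $2$ gives $\ord\rho(R_2)\ge n+4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a,b,p,z$ for the images of the letters, and let $g=ab^{-1}a^{-1}$. The inequality $\ord\rho(R_2)\ge k$ means that
\begin{equation}\label{eq:conj}
zgz^{-1}\equiv g\,(b,p)\pmod{\ep^k}.
\end{equation}

(i) Suppose that both orders are at least $k=n+7$. We work in $G(\C[[t]])$. Since $[t,t^i]=(i-1)t^i$, successive conjugations bring $b$ to the form $\exp(\beta t\partial)$, with $\beta\in\ep+\ep^2\C[[\ep]]$. Apply the same conjugation to all of $\rho$. This changes neither orders nor leading terms.

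Write $\log p=Z=\ep^2\sum_ip_i(\ep)t^i\partial$. Then $p_{n+2}(0)\ne0$, and $p_i(0)=0$ for the other $i$. Let $l\le\infty$ be the least order in $\ep$ of the $p_i$ with $i\ne n+2$. The order of $\rho(R_1)$ is that of $[Z,bZb^{-1}]=[Z,Z_1]$, where
\[
Z_1=bZb^{-1}-e^{(n+1)\beta}Z=\ep^2\sum_{i\ne n+2}p_i\,\big(e^{(i-1)\beta}-e^{(n+1)\beta}\big)t^i\partial .
\]
If $l<\infty$, then $Z_1$ has order $l+3$. Its leading coefficient contains no term $t^{n+2}$, so it does not commute with $t^{n+2}$. In all cases, $l+5=\ord\rho(R_1)\ge k$. Therefore $Z\equiv\ep^2p_{n+2}t^{n+2}\partial$ modulo $\ep^{k-3}$, and
\begin{equation}\label{eq:h}
(b,p)\equiv h:=\exp(\kappa t^{n+2}\partial)\pmod{\ep^{k-2}},
\end{equation}
where $\kappa=\ep^2p_{n+2}(e^{(n+1)\beta}-1)$ has order exactly $3$.

A series $t-\ep t+O(\ep^2)$ has a unique fixed point in $\ep\C[[\ep]]$, by the formal implicit function theorem. Its derivative at this point is invariant under conjugation. If two such series agree modulo $\ep^m$, their fixed points agree modulo $\ep^{m-1}$. Their second derivatives are $O(\ep^2)$, so their derivatives at the fixed points agree modulo $\ep^m$. By \eqref{eq:conj} and \eqref{eq:h}, these derivatives for $g$ and $gh$ agree modulo $\ep^{k-2}=\ep^{n+5}$.

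On the other hand, $\log g=-\beta(t+\ep+O(\ep^2))\partial$, so the fixed point of $g$ is $\tau=-\ep+O(\ep^2)$. The series $h(t)$ moves the points of $\ep\C[[\ep]]$ by $O(\ep^{n+5})$. Hence the fixed point of $gh$ is $\tau+O(\ep^{n+4})$. By the chain rule, the quotient of the two derivatives is
\[
1+(n+2)\,\kappa\,\tau^{n+1}+O(\ep^{n+5}).
\]
The middle term has order exactly $n+4$, a contradiction.

(ii) The logarithms of $p$ and $bpb^{-1}$ are proportional over $\C[[\ep]]$, so $\rho(R_1)=1$. Put $s=t+\ep$. Then $g=\exp(-\ep s\partial)$ and $(b,p)=\exp(\kappa(s-\ep)^{n+2}\partial)$, with $\kappa\in\ep^3\C[[\ep]]$.

Give the monomial $\ep^ms^i\partial$ the degree $m+i-1$. This degree is additive under brackets. By the Baker--Campbell--Hausdorff formula,
\[
\log\big(g\,(b,p)\big)=-\ep s\partial+V,
\]
where all monomials of $V$ have $m\ge3$ and degree at least $n+4$.

A monomial of $V$ with $i\ne1$ is removed by conjugating with the exponential of a multiple of $\ep^{m-1}s^i\partial$. The new monomials have a higher power of $\ep$, and they still have degree at least $n+4$. There are finitely many monomials for each $m$. We thus obtain $z\in G(\C[t])$, of order at least $2$, such that
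\[
z^{-1}g\,(b,p)\,z=\exp\big((-\ep+\chi(\ep))s\partial\big).
\]
Since $\ep^ms\partial$ has degree $m$, we have $\chi=O(\ep^{n+4})$. This is \eqref{eq:conj} with $k=n+4$.
\end{proof}

We also need to merge word equations while keeping track of their orders.

\begin{lemma}\label{lem:merge}
There is a product of commutators $B(\s f,\s g)$ in $\s a,\s b,\s c$ and two variables $\s f,\s g$ such that, for all $R,R'\in F_0$ and every $N$-admissible $\rho:F_0\to G(\Hol)$,
\[
\ord\rho\big(B(R,R')\big)=2\min\big(\ord\rho(R),\ord\rho(R')\big)+11 .
\]
\end{lemma}

\begin{proof}
In the notation \eqref{eq:hat}, let $\s B=(\hat{\s a}\hat{\s f}^2-\hat{\s b}\hat{\s g}^2)\cdot\s a$ and $B=W_{\s B}$. Each Lie monomial of $\s B$ contains two letters from $\{\s f,\s g\}$ and eleven from $\{\s a,\s b,\s c\}$.

Let $k$ be the minimum in the statement. If $k=\infty$, the claim is clear. Otherwise, apply Lemma~\ref{lem:word} with $\s f$ and $\s g$ of weight $k$. Since $\Phi(X)'=-12$, the coefficient of $\ep^{2k+11}$ is $(-12)^3(f^2-tg^2)$, where $f=X_k(\rho(R))$ and $g=X_k(\rho(R'))$ are not both zero. It does not vanish, by the parity of the order at $t=0$.
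\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose $P(N,n_0,n_1,\dots,n_9)$ for $S$ by Theorem~\ref{thm:M}. Take the system \eqref{eq:sys} with $0\le i\le9$, and add two unknowns $p_*,r$ and the equations
\begin{equation}\label{eq:extra}
u\dot p_*=(n_0+2)p_*,\qquad u^2(u\dot r-n_0r)=u^2v_0-p_* .
\end{equation}
Let $n_0=n\in\N$. The first equation says that $p_*$ is a constant multiple of $u^{n+2}$. The left side of the second has no term in $u^{n+2}$, so $p_*=n!\,u^{n+2}$ by Lemma~\ref{lem:euler}. With this $p_*$, the second equation has a polynomial solution $r$. Thus every solution in $\K$ of the enlarged system has $p_*=n!\,u^{n+2}$ with $(N,n)\in S$, and every such $n$ arises from a polynomial solution.

Attach $p_*$ to the letter $\s p$. The $22$ unknowns, together with $\s z$ and $\s q$, use the $24$ letters of weight $2$. Form $R_0$ for the enlarged system, put
\[
w=B\big(R_0,B(R_1,R_2)\big),
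\]
and take $\gamma$ from Proposition~\ref{prop:top}. Every $\eta_N$ is a tangential center. For an $N$-admissible $\rho$, put $k_i=\ord\rho(R_i)$. Lemma~\ref{lem:merge} gives
\[
\ord\rho(w)=\min\big(2k_0+11,\;4\min(k_1,k_2)+33\big).
\]

If $X$ does not solve the system, this is at most $2D+11$, by Lemma~\ref{lem:R0}. If it does, this is at most $4n+57$ for some $n$ with $(N,n)\in S$, by Lemma~\ref{lem:clock}(i). By Proposition~\ref{prop:red}(i), every extension of $\eta_N$ has finite order, at most $4T(N)+\max(2D+11,57)$.

Conversely, let $(N,n)\in S$. Define $\rho$ from a corresponding polynomial solution, as in the proof of Theorem~\ref{thm:A}. Choose $\rho(\s z)$ by Lemma~\ref{lem:clock}(ii) and $\rho(\s q)$ by Lemma~\ref{lem:R0}. Then $k_0=k_1=\infty$ and $k_2\ge n+4$. By Proposition~\ref{prop:red}(ii), $\eta_N$ has an extension of order at least $4n+49$.
\end{proof}

\section{The Noetherianity index}\label{sec:C}

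In this section we prove Theorem~\ref{thm:C}.

\subsection{The fiber and the periods}
For $t\ne0$, the function $\zeta=Q(x)y$ identifies $\tilde H^{-1}(t)$ with $\C\setminus\{0,\pm\sqrt{t/x_j}\}$, and $x=t/\zeta^2$. The monodromy is generated by $\zeta\mapsto-\zeta$ and by inner automorphisms. Let $\delta_0$ and $\delta_j^\pm$ be small loops around the punctures.

The Lie algebra $\LL=\bigoplus_j(L_j/L_{j+1})\otimes\Q$ is free on the \emph{even} letters $\delta_0$ and $\delta_j^++\delta_j^-$ and the \emph{odd} letters $\delta_j^+-\delta_j^-$. All letters now have weight $1$. Among the letters $\delta_j^++\delta_j^-$ we choose $\s a,\s b,\s c,\s k,\s l$ and $18$ letters for the unknowns of \eqref{eq:sys}. We put $\s z=\delta_1^+-\delta_1^-$.

The periods of a polynomial form $\eta$, divided by $2\pi i$, define an evaluation $X_\eta$ at $t=1$. By Lemma~\ref{lem:word}, $M_j$ vanishes on $\sigma\in L_j$ if and only if $X_\eta$ vanishes on the class of $\sigma$ in $\LL$ (compare \cite[Proposition~8.1]{MNOP3}). The periods are residues, so $X_\eta$ sends even letters to $\C(t)$ and odd letters to $\sqrt t\,\C(t)$.

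Conversely, the forms $\tilde H^m\,dx/(x-x_j)$, $m\ge1$, and $\zeta\,dx/(x-x_1)$ are polynomial. Combining them, we can prescribe arbitrary values in $t\C[t]$ on the chosen even letters, together with $X_\eta(\s z)=\sqrt t$.

\subsection{A loop with two relations}
Let $\s E$ be the Lie polynomial of the system \eqref{eq:sys} for $P$. It is nonzero, because the functions $n_i=v_i=0$ do not solve the system. With $\s e=[\s a,\s b]$ as before, put
\[
\s r_1=[\s z,\s E],\qquad \s r_2=\big[\s l,[\s z,[\s z,\hat{\s e}^{\,m}\cdot\s k]]\big],
\]
where $m\ge1$ is chosen so that $\ell=\deg\s r_2>\deg\s r_1$. The element $\s r_1$ is odd and $\s r_2$ is even.

\begin{lemma}\label{lem:gr}
One can compute a loop $\gamma$ such that $\bigoplus_j\big((\OO\cap L_j)/(\OO\cap L_{j+1})\big)\otimes\Q$ is the ideal of $\LL$ generated by $\s r_1$ and $\s r_2$.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the rational Malcev Lie algebra of $\pi$ (see \cite[Appendix~A]{Q}). Take the base point close to $\zeta=0$, and join it to its opposite by a half circle. Then $\zeta\mapsto-\zeta$ induces an automorphism $\sigma$ of $\pi$ which fixes $\delta_0$, and $\sigma^2$ is conjugation by $\delta_0^{\pm1}$. Hence $\sigma_0=\sigma\circ\exp(\mp\frac12\ad\log\delta_0)$ is an involution of $\mathfrak m$. By averaging, we lift the letters to eigenvectors of $\sigma_0$. This identifies $\mathfrak m$ with the completion of $\LL$, with $\sigma_0$ acting by parity.

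Every element of the rational Malcev completion of $\pi/L_{\ell+1}$ has a positive power in $\pi/L_{\ell+1}$. So there are $\gamma\in\pi$ and an integer $d\ge1$ with
\[
\log\gamma=d(\s r_1+\s r_2)+(\text{terms of degree}>\ell),
\]
and they can be found by enumeration. The closed ideal $J$ generated by $\log\OO$ is generated by $\log\gamma$ and $\sigma_0\log\gamma$. Equivalently, it is generated by the odd and even parts of $\log\gamma$, whose lowest terms are $d\s r_1$ and $d\s r_2$. Malcev completion is exact on finitely generated nilpotent groups, so the graded space in the statement is $\operatorname{gr}J$. It remains to show that $\s r_1$ and $\s r_2$ generate $\operatorname{gr}J$.

In the enveloping algebra, order the words of each length lexicographically, with $\s k>\s z>$ all other letters. The largest words of $\s r_1$ and $\s r_2$ are
\[
\s z\,w_1\qquad\text{and}\qquad\s k\,w_2\,\s z\,\s z\,\s l,
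\]
where $w_1$ and $w_2$ are nonempty and contain none of $\s k,\s l,\s z$. Neither word contains the other, and no nonempty proper suffix of either is a prefix of either.

Work modulo the words of length greater than an arbitrary fixed bound. The two generators of $J$ give rules that replace these two words by smaller words of the same length and by longer words. The rewriting terminates, and the two rules have no overlaps. By the diamond lemma \cite{B}, the words containing neither of the two form a basis of the quotient by the generators of $J$. For the same reason, they form a basis of the quotient by $\s r_1,\s r_2$.

Comparing dimensions, we see that $\operatorname{gr}J$ lies in the associative ideal generated by $\s r_1,\s r_2$. By the Poincar\'e--Birkhoff--Witt theorem, this ideal meets $\LL$ in the Lie ideal generated by the same elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
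Take $\gamma$ from Lemma~\ref{lem:gr}. Both indices are at most $\ell$. Call an evaluation $X$ a \emph{witness} if $X(\s r_1)=0$ and $X(\s r_2)\ne0$. By Lemma~\ref{lem:gr}, the existence of any witness gives $n_{\tilde H,\gamma}(1)=\ell$. Moreover, $\nu_{\tilde H,\gamma}(1)=\ell$ holds exactly when some $X_\eta$ is a witness.

A solution $(n_i,v_i)$ of \eqref{eq:sys}, holomorphic at $u=1$, gives a witness as follows. Send $\s a,\s b,\s c,\s z$ to $t,t^2,t^3,\sqrt t$, and send the letters of the unknowns to $tn_i$ and $tv_i(t)$. This evaluation is nondegenerate, with $u=t$, so $X(\s E)=0$ and $X(\s r_1)=0$. A nonzero linear differential operator has a finite-dimensional kernel. We can therefore choose first $X(\s k)$ and then $X(\s l)$ in $t\C[t]$ so that $X(\s r_2)\ne0$.

Since $P$ is not constant, it has a complex zero. The equations for the $v_i$ are regular at $u=1$. So a witness always exists, and $n_{\tilde H,\gamma}(1)=\ell$. If $P$ has a zero in $\N^9$, the solution can be taken polynomial. The values of the witness on the chosen letters are then realized by a polynomial form, so $\nu_{\tilde H,\gamma}(1)=\ell$.

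Conversely, let $X=X_\eta$ be a witness. From $X(\s r_2)\ne0$ we get $X(\s z)\neq0$ and $\hat{\s e}(X)\ne0$, so $X$ is nondegenerate. From $X(\s r_1)=0$ we see that $X(\s E)$ is a constant multiple of $X(\s z)$. The former lies in $\C(t)$ and the latter in $\sqrt t\,\C(t)$, hence $X(\s E)=0$.

The nonconstant rational function $u$ vanishes at some point of the Riemann sphere. At that point, all rational functions of $t$ are convergent Puiseux series in $u$. Thus \eqref{eq:sys} has a solution in $\K$, and $P$ has a zero in $\N^9$.

The non-computability of $\nu_{\tilde H,\gamma}(1)$ now follows from Theorem~\ref{thm:M}.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[No computable bound on the order]
Let $S$ consist of the pairs $(N,n)$ such that the $N$-th Turing machine runs for at least $n$ steps. By Theorem~\ref{thm:B}, $\mu(H,\gamma,\eta_N)$ is finite exactly when this machine halts. It is then four times the running time, up to a bounded error. So the finite values of $\mu(H,\gamma,\eta_N)$ are not bounded by any computable function of $N$, although $H$, $\gamma$ and the degree of $\eta_N$ are fixed.
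\end{example}

\begin{example}[Centers to every finite order]
Take $S=\N^2$ in Theorem~\ref{thm:B}. For every $k$, some polynomial deformation with first order term $\eta_0$ has $M_1\equiv\dots\equiv M_k\equiv0$. Yet no deformation with this first order term, even a formal one, has a trivial return map. Hence the analogue of Greenberg's approximation theorem \cite{Gr} fails for the infinitesimal center problem when the degrees are not bounded.
\end{example}

\begin{example}[Beyond the halting problem]
Let $A=\{N:\forall k\,\exists l\ R(N,k,l)\}$, with $R$ decidable. The set
\[
S=\{(N,n):\forall k\le n\ \exists l\ R(N,k,l)\}
\]
is recursively enumerable. For the corresponding cycle, $\mu(H,\gamma,\eta_N)=\infty$ if and only if $N\in A$. So extendability to every finite order can be $\Pi^0_2$-complete.
\end{example}

\begin{example}[Different indices]
For $P=2n_1-1$, Theorem~\ref{thm:C} gives a loop with $\nu_{\tilde H,\gamma}(1)<n_{\tilde H,\gamma}(1)$. The equality of the two indices, proved in \cite[\S8.3]{MNOP3} for forms that are only defined over a small disc in the $t$-line, thus fails for polynomial forms.
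\end{example}

\section{Prospective}\label{sec:pro}

\begin{problem}
Is extendability decidable when $\gamma$ vanishes at a Morse point, or when $\gamma$ is a real oval and the deformation is real? Proposition~\ref{prop:top} gives no such cycles. For instance, the vanishing cycles $\alpha$ and $\beta$ have trivial projection to $F$.
\end{problem}

\begin{problem}
Fix a bound for the degrees of all the forms in \eqref{eq:def}. Is the center problem then decidable from $H$, $\gamma$ and this bound? In our examples, an integer $n$ is represented by a polynomial of degree about $n$, so they do not address this question.
\end{problem}

\begin{problem}
What is the least degree of a Hamiltonian for which the conclusion of Theorem~\ref{thm:A} holds, for some line of forms?
\end{problem}

\end{document}
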